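\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The fiber generation threshold]{On the fiber generation threshold for
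cycles on blow-ups of $(\PP^1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pseudoeffective cycles, Nef cycles, Fiber generation, Base locus,
Multiple points}
\subjclass[2020]{Primary: 14C25. Secondary: 14C20, 14C17.}

\begin{abstract}
Let $\varphi(n,k)$ be the largest number of very general points of $(\PP^1)^n$
that can be blown up so that the pseudoeffective cone of $k$-cycles is generated
by fibers and exceptional classes. Bini and Ugaglia posed the problem of finding
this number and proved that $2^{n-k}\le\varphi(n,k)\le(n-k+1)!$. We show that
$\varphi(n,k)$ is asymptotic to $n!/(k!)^{n/k}$ for every fixed $k$, with
exponentially small relative error. The formula persists for $k$ up to order
$n/\log n$, and this order is optimal. We also determine $\log\varphi(n,k)$ up to
an absolute constant factor for all $n$ and $k$, and the exact value of
$\varphi(n,k)$ when $n$ is large with respect to $n-k$.
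\end{abstract}

\maketitle

\section{Introduction}

Cones of curves and of divisors are basic invariants of a complex projective
variety. Their analogues for cycles of intermediate dimension behave differently
\cite{DELV} and have been computed in few cases. For a blow-up at points, computing
them means deciding how singular a subvariety of given class can be at those
points. Coskun, Lesieutre and Ottem \cite{CLO} studied this problem for $\PP^n$,
and Bini and Ugaglia \cite{BU1,BU2} for $(\PP^1)^n$.

Let $H_1,\dots,H_n$ be the pull-backs to $(\PP^1)^n$ of the class of a point of
each factor. Set $H=H_1+\dots+H_n$ and $H_I=\prod_{l\in I}H_l$. For a $k$-cycle
$Y$ we write
$$
\deg Y=H^k\cdot Y,\qquad
\delta(Y)=\sum_{|I|=k}H_I\cdot Y=\frac{\deg Y}{k!}.
$$
Let $X^n_r$ be the blow-up of $(\PP^1)^n$ at very general points $p_1,\dots,p_r$,
and let $E_{i,k}$ be the class of a $k$-plane in the $i$-th exceptional divisor.
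For $1\le k\le n-1$, the pseudoeffective cone $\Eff_k(X^n_r)$ is called
\emph{fiber-generated} if it is spanned by the classes $E_{i,k}$ and
$H_I-E_{i,k}$, with $|I|=n-k$. The latter are the strict transforms of the
\emph{fibers} through $p_i$ of the coordinate projections. A fiber-generated cone
is thus an explicit rational polyhedral cone. By \cite[Lemma 3.2]{BU1}, the cone
$\Eff_k(X^n_r)$ is fiber-generated if and only if
\begin{equation}\label{fiber-inequality}
\sum_{i=1}^r\mult_{p_i}Y\le\delta(Y)
\quad\text{for every effective $k$-cycle $Y$ on $(\PP^1)^n$.}
\end{equation}
This condition is preserved when a point is removed. Hence it holds exactly for
$r$ up to a threshold $\varphi(n,k)$. The problem posed in the introduction of
\cite{BU1} can be stated as follows.

\begin{question}[Bini--Ugaglia]\label{question}
For which $n$, $k$, $r$ is $\Eff_k(X^n_r)$ fiber-generated? In other words, what
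is $\varphi(n,k)$?
\end{question}

It is known that $\varphi(n,1)=n!$ and $\varphi(n,n-1)=2$ \cite{BU1}, and that
$\varphi(4,2)=5$ \cite{BU2}. In general the best bounds so far are
\begin{equation}\label{known}
2^{n-k}\le\varphi(n,k)\le(n-k+1)!,
\end{equation}
see \cite[Theorem 1]{BU2} and \cite[Proposition 4.1]{BU1}. Already for surfaces
they leave open whether the growth in $n$ is exponential or factorial.

In this paper we answer Question \ref{question} asymptotically, for every $k$. Set
\begin{equation}\label{def-Phi}
\mu_k=(k!)^{1/k},\qquad \Phi(n,k)=\frac{n!}{\mu_k^{\,n}}=\frac{n!}{(k!)^{n/k}}.
\end{equation}
Our main result, Theorem \ref{main}, gives explicit upper and lower bounds which
imply that
$$
\varphi(n,k)=(1+o(1))\,\Phi(n,k)\qquad(n\to\infty)
$$
for fixed $k$, and uniformly for $k\le n/(2\log n)$. For instance, the threshold
for surfaces is asymptotic to $n!/2^{n/2}$. So for fixed $k\ge2$ both bounds in
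\eqref{known} are off by at least an exponential factor.

To see where $\Phi(n,k)$ comes from, consider the $\RR$-divisor
$D=H-\mu_k\sum E_i$ on $X^n_r$. Condition \eqref{fiber-inequality} says that $D^k$
is a nef class, while $D^n\ge0$ exactly when $r\le\Phi(n,k)$. The difficulty is
that for $k\ge2$ the divisor $D$ is never nef: it has degree $1-\mu_k<0$ on each
one-dimensional fiber through $p_i$. For this reason, results on Seshadri
constants, including the recent theorem that they are maximal at sufficiently many
very general points \cite{OAI}, do not apply. The $k$-th power of a nef divisor of
the form $H-m\sum E_i$ gives at best \eqref{fiber-inequality} with $k!\,\delta(Y)$
on the right.

We therefore blow up, around each point, the union of all the $k$-dimensional
fibers through it, and we assign to these fibers multiplicities larger than those
forced by the multiplicity $\mu_k$ at the point. There are then three things to
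prove. The extra conditions have negligible volume when $n$ is large
(Lemma \ref{volume}). They compensate for the excess intersection along the fibers
(Proposition \ref{local}). Finally, the resulting divisor is nef almost up to the
volume bound (Theorem \ref{nef}).

Three known techniques enter the proof. Blowing up the linear cycles in a base
locus, and correcting the count of conditions accordingly, is the method of
Brambilla, Dumitrescu and Postinghel \cite{BDP} in $\PP^n$; the corresponding count
for fibers in $(\PP^1)^n$ is due to Laface and Moraga \cite{LM}. Excess
intersections are handled by the St\"uckrad--Vogel algorithm, see \cite{vG}.
Nefness is obtained by differentiating a family of divisors with respect to the
points, as in the work of Xu \cite{Xu} and of Ein, K\"uchle and Lazarsfeld
\cite{EKL}. We prove what we need from each of them.

We also treat cycles of large dimension. The asymptotic formula fails when
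$3n/\log n\le k=o(n)$ (Proposition \ref{failure}). For all $1\le k\le n-1$, the
number $\log\varphi(n,k)$ has the order of $(n-k)\log(2n/k)$
(Theorem \ref{uniform}). In fixed codimension the lower bound in \eqref{known} is
eventually an equality (Proposition \ref{codim}).

Sections \ref{fibers-section} and \ref{local-section} concern a single point.
Section \ref{nef-section} contains the nefness criterion. The main theorem is
stated and proved in Section \ref{main-section}, together with a version for an
arbitrary number of points. Section \ref{large-section} deals with large $k$, and
Section \ref{final-section} lists what remains open.

\section{The fibers in the base locus}\label{fibers-section}

We work over $\CC$. We call $p_1,\dots,p_r$ \emph{very general} if their $nr$
affine coordinates are algebraically independent over $\QQ$. Multiplicities are
extended to cycles by linearity. We will often use the following fact, see
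\cite[Theorem 14.9]{Mat}: if $G$ is an effective divisor on a smooth variety which
contains no component of an effective cycle $Z$ of positive dimension, then
\begin{equation}\label{mult-product}
\mult_p(G\cdot Z)\ge\mult_pG\cdot\mult_pZ .
\end{equation}

Fix $p\in(\PP^1)^n$. For each $l$ choose a basis $u_l,v_l$ of $H^0(H_l)$ with
$u_l(p)=0$. The monomials $\prod_l u_l^{x_l}v_l^{N-x_l}$, with
$x\in\{0,\dots,N\}^n$, form a basis of $H^0(NH)$. We call $x$ the \emph{exponent}
of the monomial. A section has multiplicity at least $m$ at $p$ if and only if all
its exponents satisfy $\sum x_l\ge m$.

For an integer $1\le t\le n$, let $\JJ_{p,t}$ be the ideal sheaf generated by the
products $\prod_{l\in I}u_l$ with $|I|=t$. Its zero set $B_{p,t}$ consists of the
points which differ from $p$ in at most $t-1$ coordinates. This is the union of the
$(t-1)$-dimensional fibers through $p$. The monomial basis shows that
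\emph{$\JJ_{p,t}$ is the base ideal of the system of divisors in $|H|$ with
multiplicity at least $t$ at $p$}.

The next lemma is the case $r=1$ of \eqref{fiber-inequality}. It is contained in
\cite{BU1}, and we recall the short proof.

\begin{lemma}\label{one-point}
Every effective $j$-cycle $Z$ satisfies $j!\,\mult_pZ\le\deg Z$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. For $j\ge1$, a general $G\in|H|$ with multiplicity at
least $j$ at $p$ contains no component of $Z$, because $\dim B_{p,j}=j-1$. By
\eqref{mult-product} and induction,
$j\mult_pZ\le\mult_p(G\cdot Z)\le\deg Z/(j-1)!$.
\end{proof}

To count the conditions imposed by the powers of $\JJ_{p,t}$, we set, for
$0\le\varepsilon\le1$,
$$
V_{n,t}(\varepsilon)=\vol\Big\{x\in[0,1]^n:\
\sum_{l=1}^n\min(x_l,\varepsilon)<t\varepsilon\Big\}.
$$
This is a non-decreasing function of $\varepsilon$.

\begin{lemma}[Volume Lemma]\label{volume}\
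\begin{enumerate}
\item[(i)] Let $N\to\infty$ with $\varepsilon N$ an integer. All the monomials of
$H^0(NH)$, except at most $V_{n,t}(\varepsilon)N^n+o(N^n)$, vanish on the subscheme
defined by $\JJ_{p,t}^{\varepsilon N}$.
\item[(ii)] We have $V_{n-h,t-h}(\varepsilon)\le V_{n,t}(\varepsilon)$ for
$0\le h<t$.
\item[(iii)] We have $V_{n,1}(\varepsilon)=\varepsilon^n/n!$. In general, if
$m=t\varepsilon>0$, then
$$V_{n,t}(\varepsilon)\le\frac{m^n}{n!}\exp\Big(\frac{n^2e^{1-n/t}}{m}\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $M=\varepsilon N$ and suppose that $\sum\min(x_l,M)\ge tM$. Choose integers
$0\le y_l\le\min(x_l,M)$ with sum $tM$. List the factors of $\prod u_l^{y_l}$ in
order and deal them cyclically into $M$ groups. Each group consists of $t$ distinct
variables, so $\prod u_l^{x_l}$ lies in $\JJ_{p,t}^M$. The remaining exponents are
the lattice points of the $N$-th dilate of the region defining
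$V_{n,t}(\varepsilon)$.

(ii) The region for $(n,t)$ contains the product of the region for $(n-h,t-h)$ with
$[0,1]^h$.

(iii) For $t=1$ the region is the simplex $\sum x_l<\varepsilon$. In general, if
exactly $j$ coordinates of a point of the region are at least $\varepsilon$, then
$j<t$ and the other coordinates have sum less than $m(1-j/t)$. Hence
$$
V_{n,t}(\varepsilon)\le\sum_{j=0}^{t-1}\binom nj\frac{(m(1-j/t))^{n-j}}{(n-j)!}
\le\frac{m^n}{n!}\sum_{j=0}^{t-1}\frac{n^{2j}}{j!\,m^j}\,e^{-j(n-j)/t}.
$$
We conclude because $(n-j)/t\ge n/t-1$.
\end{proof}

Let $C\not\subset B_{p,t}$ be an irreducible curve with normalization $C^\nu$. The
ideal $\JJ_{p,t}$ defines an effective divisor on $C^\nu$, whose degree we denote
by $w_{p,t}(C)$.

\begin{lemma}\label{order}
Let $g\in H^0(NH)$ have multiplicity at least $\tau N$ at $p$, where $\tau\ge t$,
and assume that $g|_C\ne0$. Then $g$ has at least $(\tau/t)Nw_{p,t}(C)$ zeros on
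$C^\nu$ over $B_{p,t}$, counted with multiplicity.
\end{lemma}

\begin{proof}
Fix a point of $C^\nu$ over $B_{p,t}$, and let $o_l\in[0,\infty]$ be the order of
$u_l$ there. We may assume $o_1\le\dots\le o_n$. The order of $\JJ_{p,t}$ is
$o=o_1+\dots+o_t$, which is finite. A monomial of $g$ with exponent $x$ has order
$$
\sum_lx_lo_l\ \ge\ o_t\sum_lx_l-\sum_{l\le t}x_l(o_t-o_l)
\ \ge\ N\big(o+(\tau-t)o_t\big)\ \ge\ \frac{\tau}{t}No. \qedhere
$$
\end{proof}

\section{The contribution of a multiple point}\label{local-section}

Let $\sigma$ be the blow-up of $(\PP^1)^n$ along $\JJ_{p,t}$, with exceptional
Cartier divisor $F$. We keep the letter $H$ for its pull-back. By the description
of $\JJ_{p,t}$ as a base ideal, the divisor $A=H-F$ is base point free.

\begin{definition}\label{contribution}
Let $Y\not\subset B_{p,t}$ be an irreducible subvariety of dimension $k\ge1$, with
strict transform $\widehat Y$. The \emph{contribution} of $p$ to $Y$ is
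$$c_{p,t}(Y,\varepsilon)=\deg Y-(H-\varepsilon F)^k\cdot\widehat Y.$$
\end{definition}

For $t=1$ we are blowing up the point, and
\begin{equation}\label{t=1}
c_{p,1}(Y,\varepsilon)=\varepsilon^k\mult_pY.
\end{equation}
In general $H-\varepsilon F$ has multiplicity $m=t\varepsilon$ at $p$, but the
contribution can be smaller than $m^k\mult_pY$. For example, if $t=k=2$,
$\varepsilon=1$ and $Y$ is a fiber through $p$, it equals $2$ and not $4$. We will
show that no such loss occurs when $t=k+1$ and $m\le\mu_k$.

We need the elementary estimates
\begin{equation}\label{mu-bounds}
\frac{k+1}{e}\le\mu_k\le\frac{k+1}{2}.
\end{equation}
The first follows from $(k+1)^k/k!=\prod_{j=1}^k(1+1/j)^j$, and the second is the
inequality between the geometric and arithmetic means. We also need a bound on the
binomial tails
$$\pi_j(\varepsilon)=\sum_{a=j}^k\binom ka\varepsilon^a(1-\varepsilon)^{k-a}.$$

\begin{lemma}\label{binomial}
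Let $t=k+1$ and $0\le m\le\mu_k$. For $0\le j\le k$ we have
$$\pi_j(m/t)\ge\frac{m^k}{t^j\,(k-j)!}.$$
\end{lemma}

\begin{proof}
The number $\pi_j(\varepsilon)$ is the probability of at least $j$ successes in $k$
independent trials. Keeping each success with probability $\lambda\le1$ shows that
$\pi_j(\lambda\varepsilon)\ge\lambda^k\pi_j(\varepsilon)$. So we may assume that
$m=\mu_k$. Put $\varepsilon=m/t$, which is at most $1/2$ by \eqref{mu-bounds}, and
$$
q_j=\frac{t^j(k-j)!}{k!}\,\pi_j(\varepsilon),\qquad
b_j=\frac{m^j(1-\varepsilon)^{k-j}}{j!}.
$$
We have $q_0=q_k=1$, and we must prove that $q_j\ge1$ for all $j$. Separating the
first term of $\pi_j$ gives $q_j=b_j+\frac{k-j}{t}q_{j+1}$, that is,
\begin{equation}\label{recursion}
q_j-1=\frac{k-j}{t}\,(q_{j+1}-1)+\Big(b_j-\frac{j+1}{t}\Big),
\qquad 0\le j\le k-1.
\end{equation}
The sequence $b_j/(j+1)$ is log-concave, and its value at $j=k-1$ is
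$(1-\varepsilon)/(\varepsilon t)\ge1/t$. Hence there is $j_0\le k-1$ such that the
last bracket in \eqref{recursion} is non-negative for $j_0\le j\le k-1$ and negative
for $j<j_0$. Descending induction from $q_k=1$ gives $q_j\ge1$ for $j\ge j_0$.
Ascending induction from $q_0=1$ gives $q_j\ge1$ for $j\le j_0$.
\end{proof}

\begin{proposition}[Local Inequality]\label{local}
Let $t=k+1\le n$ and $0\le m\le\mu_k$. Every irreducible $k$-dimensional subvariety
$Y\not\subset B_{p,t}$ satisfies
$$c_{p,t}(Y,m/t)\ge m^k\mult_pY.$$
\end{proposition}

\begin{proof}
Choose general divisors $G_1,\dots,G_k\in|H|$ with multiplicity at least $t$ at
$p$, and write $\sigma^*G_j=\widehat G_j+F$. Set $\widehat Y_0=\widehat Y$ and
$\widehat Y_j=\widehat G_j\cdot\widehat Y_{j-1}$. The divisor $\widehat G_j$ is
general in a base point free system, so it contains no component of
$\widehat Y_{j-1}$ or of $\widehat Y_{j-1}\cap F$. By induction, $\widehat Y_j$ is
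an effective $(k-j)$-cycle with no component in $F$. Consider the effective
$(k-j)$-cycles
$$Y_j=\sigma_*\widehat Y_j,\qquad Z_j=\sigma_*(F\cdot\widehat Y_{j-1}).$$
The projection formula gives the equality of cycles $G_j\cdot Y_{j-1}=Y_j+Z_j$. By
\eqref{mult-product},
$$t\mult_pY_{j-1}\le\mult_pY_j+\mult_pZ_j .$$
The $0$-cycle $Y_k$ avoids $B_{p,t}$, so $\mult_pY_k=0$. Combining these
inequalities with Lemma \ref{one-point}, we get
\begin{equation}\label{vogel}
\mult_pY\le\sum_{j=1}^k\frac{\mult_pZ_j}{t^j}
\le\sum_{j=1}^k\frac{\deg Z_j}{t^j\,(k-j)!}.
\end{equation}

On the other hand, $\deg Z_j=(H^{k-j+1}A^{j-1}-H^{k-j}A^j)\cdot\widehat Y$, and so
$$\deg Y-H^{k-a}A^a\cdot\widehat Y=\sum_{j=1}^a\deg Z_j.$$
Expanding the $k$-th power of $H-\varepsilon F=(1-\varepsilon)H+\varepsilon A$ we
obtain
$$c_{p,t}(Y,\varepsilon)=\sum_{j=1}^k\pi_j(\varepsilon)\deg Z_j.$$
The statement now follows from Lemma \ref{binomial} and \eqref{vogel}.
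\end{proof}

\section{Nef divisors on the blow-up along the fibers}\label{nef-section}

\subsection{Construction and statement}

Let $p_1,\dots,p_r$ be very general points of $(\PP^1)^n$, and let $t_1,\dots,t_r$
be integers with $1\le t_i\le n/50$. Write $\JJ_i=\JJ_{p_i,t_i}$ and
$B_i=B_{p_i,t_i}$. Two of the points differ in all $n$ coordinates, so the sets
$B_i$ are pairwise disjoint. Let
$$\sigma:\widehat X\to(\PP^1)^n$$
be the blow-up along $\JJ_1\cdots\JJ_r$. It is an integral projective variety. The
ideals $\JJ_i$ define pairwise disjoint Cartier divisors $F_i$ on it, and each
$H-F_i$ is base point free. From now on we set
$$\beta=ne^{-n/3}.$$

\begin{theorem}\label{nef}
Let $\varepsilon_1,\dots,\varepsilon_r\in[0,1]$ satisfy
\begin{equation}\label{volume-condition}
\sum_{i=1}^rV_{n,t_i}(\varepsilon_i)\le1-\beta .
\end{equation}
Then $\widehat D=H-\sum_i\varepsilon_iF_i$ is nef on $\widehat X$.
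\end{theorem}

\subsection{Proof of the nefness criterion}

Given a curve, we construct a divisor adapted to it, with very high multiplicity at
the $n$ points where the curve has the largest contact. This surplus pays for all
the derivatives needed to move the divisor off the curve.

\begin{proof}[Proof of Theorem \ref{nef}]
Nefness is a closed condition and $V_{n,t}$ is monotone, so we may assume that the
$\varepsilon_i$ are rational. If an irreducible curve of $\widehat X$ meets no
$F_j$ with $j\ne i$, then $\widehat D$ has the same degree on it as the nef divisor
$(1-\varepsilon_i)H+\varepsilon_i(H-F_i)$. It remains to consider the strict
transform of an irreducible curve $C\subset(\PP^1)^n$ which meets at least two of
the $B_i$, and hence lies in none. Put $w_i=w_{p_i,t_i}(C)$. We must prove that
\begin{equation}\label{goal}
\deg C\ge\sum_i\varepsilon_iw_i.
\end{equation}
We discard the points with $w_i=0$ and order the others so that
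$w_1\ge\dots\ge w_r>0$. Then $r\ge2$. Set $s=\min(r,n)$.

\smallskip
Step 1. \emph{Choice of coordinates.}
Let $\Lambda$ be the set of indices $l$ such that the $l$-th coordinate is constant
on $C$ and equal to that of $p_1$, and let $h=|\Lambda|$. Since $C$ meets $B_i$, we
have $h<t_i$ for all $i\ge2$. The curve $C$ lies in a fiber $P\cong(\PP^1)^{n'}$
through $p_1$, where $n'=n-h\ge49n/50$. Let $p_i'\in P$ be the projection of $p_i$.
Then $\JJ_i$ restricts on $P$ to $\JJ_{p_i',t_i'}$, where $t_1'=t_1$ and
$t_i'=t_i-h$ for $i\ge2$. In particular $w_i=w_{p_i',t_i'}(C)$.

Replace each affine coordinate $z_l$ of $P$ by $1/(z_l-p_{1l})$. Now
$p_1'=(\infty,\dots,\infty)$, and the coordinates of $p_2',\dots,p_r'$ are still
algebraically independent over $\QQ$. By the choice of $\Lambda$, the curve $C$
contains a point $z^0\in\CC^{n'}$. Sections of $NH$ on $P$ are polynomials of degree
at most $N$ in each $z_l$. Having multiplicity at least $M$ at $p_1'$ means having
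total degree at most $n'N-M$.

\smallskip
Step 2. \emph{A translation invariant family of divisors.}
Let $a_2,\dots,a_r$ be $n'$-tuples of indeterminates. In $\QQ[z,a]$, let
$\mathfrak m_i$ be the ideal generated by the $z_l-a_{il}$, and let $\mathfrak j_i$
be the ideal generated by the products of $t_i'$ distinct ones among them. Let $N$
be large and divisible, and put $M=nN/4$. We claim that there is a non-zero
$f\in\QQ[z,a]$ such that
\begin{enumerate}
\item[(a)] $f$ has degree at most $N$ in each $z_l$, and total degree at most
$n'N-M$ in $z$;
\item[(b)] $f\in\mathfrak m_i^M$ for $2\le i\le s$;
\item[(c)] $f\in\mathfrak j_i^{\varepsilon_iN}$ for $i>s$;
\item[(d)] $f$ is invariant under simultaneous translation of $z,a_2,\dots,a_r$.
\end{enumerate}
We look for $f$ as a polynomial in $z-a_2$ with coefficients in the field
$K=\QQ(a_3-a_2,\dots,a_r-a_2)$. There are $(N+1)^{n'}$ unknown coefficients. Each
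requirement follows from the vanishing of certain coefficients in the expansion of
$f$ in powers of some $z-a_i$, and these are linear conditions over $K$. By
Lemma \ref{volume} (i), (ii) and by \eqref{volume-condition}, requirement (c) takes
at most $(1-\beta+o(1))N^{n'}$ conditions. The bound on the total degree, and each
requirement in (b), takes at most $\binom{M+n'-1}{n'}$ conditions. We have
$$
\lim_{N\to\infty}N^{-n'}\binom{M+n'-1}{n'}=\frac{(n/4)^{n'}}{n'!}
\le\Big(\frac{en}{4n'}\Big)^{n'}\le(0.7)^{49n/50}<e^{-n/3}.
$$
Since $s\le n$, for large $N$ there are fewer conditions than unknowns. Clearing the
denominators of a non-zero solution proves the claim.

\smallskip
Step 3. \emph{Differentiation.}
Write $p'=(p_2',\dots,p_r')$. By algebraic independence, the polynomial $f(z,p')$ is
not zero. Its total degree is at most $nN$, so one of its derivatives in $z$, of
order at most $nN$, does not vanish at $z^0$. By (d), the operator
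$\partial/\partial z_l$ acts on $f$ and on all its derivatives as
$-\sum_{i\ge2}\partial/\partial a_{il}$. Hence there is a derivative
$\tilde f=\partial_{a_2}^{\gamma_2}\cdots\partial_{a_r}^{\gamma_r}f$ such that
$\tilde f(z^0,p')\ne0$ and
\begin{equation}\label{budget}
\sum_{i\ge2}\alpha_i\le n,\qquad\text{where }\alpha_i=|\gamma_i|/N .
\end{equation}
Derivatives with respect to $a_i$ preserve (a). They also preserve the powers of
$\mathfrak m_j$ and $\mathfrak j_j$ for $j\ne i$, whose generators do not involve
$a_i$. Each of them lowers the exponent of a power of $\mathfrak m_i$ or
$\mathfrak j_i$ by at most one. Therefore $g=\tilde f(z,p')$ is a section of $NH$ on
$P$ with $g|_C\ne0$, and
\begin{itemize}
\item $g$ has multiplicity at least $nN/4$ at $p_1'$;
\item $g$ has multiplicity at least $(n/4-\alpha_i)N$ at $p_i'$, for $2\le i\le s$;
\item $g$ lies in $\JJ_{p_i',t_i'}^{(\varepsilon_i-\alpha_i)N}$, for $i>s$ with
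$\alpha_i<\varepsilon_i$.
\end{itemize}
The last assertion holds on all of $P$, and not only on $\CC^{n'}$. Indeed the
ideal is monomial in $z-p_i'$, so each monomial of $g$ in these variables is
divisible by one of its generators.

\smallskip
Step 4. \emph{Counting zeros.}
Let $N\zeta_i$ be the number of zeros of $g$ on $C^\nu$ over $B_i$. Since the $B_i$
are disjoint, $\deg C\ge\sum\zeta_i$. As $t_i'\le n/50$, Lemma \ref{order} gives
$\zeta_1\ge12w_1$, and $\zeta_i\ge2w_i$ for every $2\le i\le s$ with
$\alpha_i\le n/5$. By \eqref{budget}, at most four indices have $\alpha_i>n/5$.
Since $w_i\le w_1$, we obtain
$$
\sum_{i\le s}\zeta_i\ge12w_1+2\sum_{2\le i\le s}w_i-8w_1\ge2\sum_{i\le s}w_i .
$$
If $r=s$, this proves \eqref{goal}. Otherwise $s=n$, and \eqref{budget} gives
$$
\sum_{i>s}\zeta_i\ge\sum_{i>s}(\varepsilon_i-\alpha_i)w_i
\ge\sum_{i>s}\varepsilon_iw_i-nw_{s}
\ge\sum_{i>s}\varepsilon_iw_i-\sum_{i\le s}w_i .
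$$
Adding the two inequalities and using $\varepsilon_i\le1$, we get \eqref{goal}.
\end{proof}

\subsection{Complete intersections}

Theorem \ref{nef} also produces cycles with high multiplicities.

\begin{corollary}\label{ci}
In the situation of Theorem \ref{nef}, let $1\le k\le n-1$ and assume that
$t_i\le k+1$ for all $i$. Put $m_i=t_i\varepsilon_i$. For every $c<1$ there is a
non-zero effective $k$-cycle $Y$ on $(\PP^1)^n$ such that
$$\mult_{p_i}Y\ge c\,\frac{k!}{n!}\,m_i^{n-k}\,\delta(Y)\qquad\text{for all }i.$$
\end{corollary}

\begin{proof}
We may drop the points with $\varepsilon_i=0$ and, decreasing the other
$\varepsilon_i$ slightly, assume that they are positive and rational. The $F_i$ lie
over disjoint closed sets, so $-\sum\varepsilon_iF_i$ is $\sigma$-ample. Thus
$H-\lambda\sum\varepsilon_iF_i$ is ample for small $\lambda>0$. It is nef for
$\lambda=1$, hence ample for all $0<\lambda<1$.

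Fix a rational $\lambda<1$ with $\lambda^{n-k}\ge c$, and take $N$ such that the
$N$-th multiple of this divisor is very ample. Its sections are sections of $NH$ on
$(\PP^1)^n$. They have multiplicity at least $\lambda Nm_i$ at $p_i$, because
$\JJ_i$ has order $t_i$ there. Their base locus lies in $\bigcup B_i$, so it has
dimension at most $k$. Therefore $n-k$ general members intersect properly, in a
$k$-cycle $Y$. We have $\delta(Y)=N^{n-k}n!/k!$, and
$\mult_{p_i}Y\ge(\lambda Nm_i)^{n-k}$ by \eqref{mult-product}.
\end{proof}

\section{The threshold for fiber generation}\label{main-section}

\subsection{The main theorem}

In this section $k\ge1$ and $n\ge50(k+1)$. We write $\Phi=\Phi(n,k)$ and
$$
x=\frac{n}{k+1},\qquad\kappa=n^2e^{1-x},\qquad
\theta=(1-\beta)\exp(-15nxe^{-x}).
$$

\begin{theorem}\label{main}
If $n\ge50(k+1)$, then $\Eff_k(X^n_r)$ is fiber-generated for $r\le\theta\,\Phi$, and
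it is not fiber-generated for $r>\theta^{1-n/k}\,\Phi$. In other words,
$$
\Big\lfloor\theta\,\frac{n!}{(k!)^{n/k}}\Big\rfloor\le\varphi(n,k)
\le\theta^{1-n/k}\,\frac{n!}{(k!)^{n/k}} .
$$
\end{theorem}

Since $x\ge50$ and $n/k\le2x$, the definition of $\theta$ and \eqref{mu-bounds} give
\begin{equation}\label{sizes}
\frac nk\log\frac1\theta\le30nx^2e^{-x}+2n\beta\le\frac n{100},\qquad
\Big(\frac{2x}{e}\Big)^n\le\Phi\le(ex)^n .
\end{equation}
Theorem \ref{main} therefore has the following consequence.

\begin{corollary}\label{asymptotic}
Let $n\to\infty$.
\begin{enumerate}
\item[(i)] For fixed $k$ we have
$\varphi(n,k)/\Phi(n,k)=1+O(n^3e^{-n/(k+1)}+n^2e^{-n/3})$.
\item[(ii)] For fixed $a<1$ we have $\varphi(n,k)/\Phi(n,k)\to1$, uniformly for
$k\le an/\log n$.
\item[(iii)] If $k=o(n)$, then $\varphi(n,k)=e^{o(n)}\,\Phi(n,k)$.
\end{enumerate}
\end{corollary}

The same proof gives information beyond the threshold. For any number of points, it
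describes the nef classes of codimension $k$ which are symmetric in the factors, up
to an error which is exponentially small in $n$ when $k$ is fixed.

\begin{theorem}\label{weighted}
Let $n\ge50(k+1)$, let $r$ be arbitrary, and set $\theta_0=(1-\beta)e^{-\kappa}$.
For real numbers $y_i$ consider on $X^n_r$ the class
$$\eta=\sum_{|I|=k}H_I-\sum_{i=1}^ry_iE_{i,n-k}.$$
\begin{enumerate}
\item[(i)] If all $y_i$ lie in $[0,1]$ and $\sum y_i^{n/k}\le\theta_0\Phi$, then
$\eta$ is nef.
\item[(ii)] If $\eta$ is nef, then all $y_i$ lie in $[0,1]$ and
$\sum y_i^{n/k}\le\theta_0^{1-n/k}\Phi$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}

Both theorems follow from the next lemma, which combines Sections
\ref{local-section} and \ref{nef-section}.

\begin{lemma}\label{combined}
Let $m_1,\dots,m_r\in[0,\mu_k]$ and $\gamma\ge0$. Assume that $\kappa/m_i\le\gamma$
whenever $m_i>1$, and that
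$$\sum_{i=1}^rm_i^n\le(1-\beta)e^{-\gamma}\,n!.$$
Then the following hold.
\begin{enumerate}
\item[(i)] Every effective $k$-cycle $Y$ satisfies
$\sum_im_i^k\mult_{p_i}Y\le k!\,\delta(Y)$.
\item[(ii)] For every $c<1$ there is a non-zero effective $k$-cycle $Y$ with
$\mult_{p_i}Y\ge c\,(m_i/\mu_k)^{n-k}\,\delta(Y)/\Phi$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $t_i=1$ if $m_i\le1$ and $t_i=k+1$ otherwise, and put
$\varepsilon_i=m_i/t_i\in[0,1]$. By Lemma \ref{volume} (iii) we have
$V_{n,t_i}(\varepsilon_i)\le e^\gamma m_i^n/n!$. So \eqref{volume-condition} holds
and $\widehat D$ is nef. Part (ii) is Corollary \ref{ci}, since
$\Phi=n!/(k!\,\mu_k^{n-k})$.

For part (i) we may assume that $Y$ is irreducible. If $Y\subset B_i$ for some $i$,
then $Y$ is a $k$-dimensional fiber through $p_i$. It contains no other point, and
the inequality reads $m_i^k\le k!$, which is true. Otherwise let
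$\widehat Y\subset\widehat X$ be the strict transform of $Y$. By Kleiman's theorem
\cite[Section 1.4]{Laz}, a nef divisor has non-negative top self-intersection on
every subvariety. Since the $F_i$ are disjoint, we get
$$
0\le\widehat D^k\cdot\widehat Y=\deg Y-\sum_ic_{p_i,t_i}(Y,\varepsilon_i)
\le\deg Y-\sum_im_i^k\mult_{p_i}Y,
$$
where the last step uses \eqref{t=1} and Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma=15nxe^{-x}$, so that $(1-\beta)e^{-\gamma}=\theta$. By
\eqref{mu-bounds}, every $m\ge\mu_k/2$ satisfies
$\kappa/m\le2e^2nxe^{-x}\le\gamma$.

If $r\le\theta\Phi$, then Lemma \ref{combined} applies with $m_i=\mu_k$ for all $i$.
Its first part is exactly \eqref{fiber-inequality}.

Now let $r=\lfloor\theta^{1-n/k}\Phi\rfloor+1$, and define $\lambda>0$ by
$r\lambda^n=\theta\Phi$. Then $\lambda^k<\theta<1$. Moreover
$r\le2\theta^{1-n/k}\Phi$, so \eqref{sizes} gives
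$\lambda^n\ge\theta^{n/k}/2\ge2^{-n}$. Thus Lemma \ref{combined} applies with
$m_i=\lambda\mu_k$. For every $c<1$ it gives a non-zero effective $k$-cycle with
$$
\sum_i\mult_{p_i}Y\ge c\,\frac{r\lambda^{n-k}}{\Phi}\,\delta(Y)
=c\,\frac{\theta}{\lambda^k}\,\delta(Y).
$$
For $c$ close to $1$ this violates \eqref{fiber-inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
The class $\eta$ has degree $y_i$ on $E_{i,k}$, and degree
$\delta(Y)-\sum y_i\mult_{p_i}Y$ on the strict transform of $Y$. We use
Lemma \ref{combined} with $\gamma=\kappa$. Part (i) follows by taking
$m_i=\mu_ky_i^{1/k}$.

Assume that $\eta$ is nef. Intersecting with $E_{i,k}$ and with a fiber through
$p_i$ shows that $0\le y_i\le1$. Put $S=\sum y_i^{n/k}$. We may assume that
$S>\theta_0\Phi$, and we define $\lambda\in(0,1)$ by $\lambda^nS=\theta_0\Phi$.
Intersect $\eta$ with the cycles given by Lemma \ref{combined} (ii) for
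$m_i=\lambda\mu_ky_i^{1/k}$, and let $c\to1$. We get
$1\ge\lambda^{n-k}S/\Phi=\theta_0\lambda^{-k}$. Hence
$S=\theta_0\lambda^{-n}\Phi\le\theta_0^{1-n/k}\Phi$.
\end{proof}

\subsection{An example}

\begin{example}
Take $n=150$ and $k=2$. The bounds \eqref{known} place $\varphi(150,2)$ between
$2^{148}\approx3.6\cdot10^{44}$ and $149!\approx3.8\cdot10^{260}$. Here $x=50$ and
$1-\theta<3\cdot10^{-17}$. By Theorem \ref{main}, the threshold equals
$150!/2^{75}\approx1.5\cdot10^{240}$ with a relative error smaller than $10^{-14}$.
\end{example}

\section{Cycles of large dimension}\label{large-section}

We first show that the order $n/\log n$ in Corollary \ref{asymptotic} (ii) cannot be
improved. Beyond it, the fibers in the base locus make a point of multiplicity close
to $\mu_k$ impose only a vanishing fraction of the expected number of conditions.

\begin{proposition}\label{failure}
Fix $a>e$. If $n\to\infty$ with $k\ge an/\log n$ and $k=o(n)$, then
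$\varphi(n,k)/\Phi(n,k)\to0$.
\end{proposition}

\begin{proof}
Let $t=\lceil\mu_k\rceil+1$. For large $n$ we have $t\le k+1\le n/50$. Choose a
uniformly random point of the simplex $\{z\in\RR^n_{\ge0}:\sum z_l\le t\}$, and let
$U$ be the number of its coordinates which exceed $1$. Then
$V_{n,t}(1)=\Pr(U=0)\,t^n/n!$. The mean of $U$ is
$$L=n(1-1/t)^n\ge ne^{-n/(t-1)}\ge n^{1-e/a},$$
which tends to infinity. Two given coordinates both exceed $1$ with probability
$(1-2/t)^n\le(1-1/t)^{2n}$, so the variance of $U$ is at most $L$. Chebyshev's
inequality gives $V_{n,t}(1)\le t^n/(L\,n!)$.

Put $R=n!/(k!\,t^{n-k})\ge1$ and $r=\lfloor R\rfloor+1$. By \eqref{mu-bounds},
$$
rV_{n,t}(1)\le\frac{2t^k}{L\,k!}\le\frac2L\Big(1+\frac2{\mu_k}\Big)^k
\le\frac{2e^{2e}}{L}\longrightarrow0 .
$$
So for large $n$, Corollary \ref{ci} applies with $t_i=t$ and $\varepsilon_i=1$. It
gives cycles with $\sum\mult_{p_i}Y\ge c\,(r/R)\,\delta(Y)$, which violate
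\eqref{fiber-inequality} for $c$ close to $1$. Therefore
$$
\frac{\varphi(n,k)}{\Phi(n,k)}\le\frac R{\Phi(n,k)}=\Big(\frac{\mu_k}t\Big)^{n-k}
\le\Big(1-\frac1{k+1}\Big)^{n-k}\longrightarrow0. \qedhere
$$
\end{proof}

For the remaining range we use products. The invariant $\delta$ and the
multiplicity at a point are both multiplicative under products of cycles. In
particular, if $Y$ violates \eqref{fiber-inequality} then so does $Y\times\PP^1$,
which gives
\begin{equation}\label{monotone}
\varphi(n+1,k+1)\le\varphi(n,k).
\end{equation}

\begin{theorem}\label{uniform}
There are absolute constants $C_1,C_2>0$ such that, for all $1\le k\le n-1$,
$$C_1(n-k)\log\frac{2n}k\le\log\varphi(n,k)\le C_2(n-k)\log\frac{2n}k .$$
\end{theorem}

\begin{proof}
We consider two cases.

Case (1): $n\ge50(k+1)$. Theorem \ref{main} and \eqref{sizes} give
\begin{equation}\label{rough}
\lfloor(x/e)^n\rfloor\le\varphi(n,k)\le(2ex)^n .
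\end{equation}
This suffices, because $50\le x\le2n/k\le4x$ and $n/2\le n-k\le n$.

Case (2): $n<50(k+1)$. Now $2<2n/k<200$, so we must compare $\log\varphi(n,k)$ with
the codimension $d=n-k$. The lower bound is \eqref{known}, and so is the upper bound
if $d<99$. If $d\ge99$, let $k'\ge1$ be the largest integer with
$d+k'\ge50(k'+1)$. Then $k'<k$, $d+k'\le2d$ and $(d+k')/(k'+1)\le75$. By
\eqref{monotone} and \eqref{rough},
$$\varphi(n,k)\le\varphi(d+k',k')\le(150e)^{2d}. \qedhere$$
\end{proof}

\begin{proposition}\label{codim}
For every $d\ge1$ we have $\varphi(n,n-d)=2^d$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Let $r=2^d+1$, and choose $0<\rho<1/2$ with $r\rho^d>1$. By the law of large
numbers, for some $b\ge2$ the set $\{z\in[0,1]^b:\sum z_l<\rho b\}$ has volume less
than $1/r$. Counting monomials, for large $N$ and any $r$ points of $(\PP^1)^b$
there is a divisor $G\in|NH|$ with multiplicity at least $\rho bN=\rho\,\delta(G)$
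at each of them. Write $(\PP^1)^{bd}$ as a product of $d$ copies of $(\PP^1)^b$, and
choose such a divisor in each copy for the projections of $p_1,\dots,p_r$. Their
product $Y$ has codimension $d$ and satisfies
$\sum\mult_{p_i}Y\ge r\rho^d\delta(Y)>\delta(Y)$. So $\varphi(bd,bd-d)\le2^d$, and
we conclude by \eqref{monotone} and \eqref{known}.
\end{proof}

\section{Concluding remarks and open questions}\label{final-section}

\subsection{Exact values}
Theorem \ref{main} gives the threshold with a small relative error, but not as an
integer. For $k=1$ it equals $\Phi(n,1)=n!$, whereas $\varphi(4,2)=5$ and
$\Phi(4,2)=6$. For fixed $k\ge2$ we do not know the sign of
$\varphi(n,k)-\Phi(n,k)$ when $n$ is large. When $k/n$ tends to a limit in $(0,1)$,
Theorem \ref{uniform} shows that the growth is exponential in $n$, but it does not
identify the base. Corollary \ref{asymptotic} and Proposition \ref{failure} also
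leave open the window $k\sim an/\log n$ with $1\le a\le e$.

\subsection{Projective space}
For blow-ups of $\PP^n$ the analogue of \eqref{fiber-inequality} is
$\sum\mult_{p_i}Y\le(k+1)\deg Y$, see \cite{CLO}. The volume count of the
introduction then predicts the threshold $(k+1)^{n/k}$ for fixed $k$. Our argument
does not prove this. It uses that the cycles blown up around different points are
disjoint, whereas in $\PP^n$ the base locus consists of linear spaces spanned by
several of the points.

\end{document}
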